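\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sd}{sd}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title[Telescoping sums and Selberg zeta functions]{Free products, telescoping
sums, and Selberg zeta functions with unitary representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pohl showed that the Selberg zeta function of a Fuchsian Hecke triangle group,
twisted by a finite-dimensional unitary representation, is the Fredholm
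determinant of a meromorphic family of nuclear transfer operators. We give a
short proof for the same operators, in finite and infinite covolume. The
meromorphic continuation, the location and simplicity of the poles, and the
ranks of the residues all follow from one telescoping identity. No special
functions, cross sections or fixed point formulas are used. For the cofinite
groups the argument also lowers Pohl's bounds on the orders of the poles.
\end{abstract}

\maketitle

\section{Introduction}

Selberg zeta functions connect the closed geodesics of a hyperbolic surface with
the spectrum of its Laplacian. The connection becomes visible only outside the
half plane in which their Euler products converge, so a meromorphic continuation
is needed first. Transfer operators provide one without spectral theory. The
model is Mayer's work on the modular surface \cite{May90,May91}, which builds on
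that of Ruelle \cite{Rue}. Mayer expressed the zeta function by Fredholm
determinants of the transfer operator of the Gauss map, and he continued this
operator with the help of the Hurwitz zeta function.

M\"oller and Pohl \cite{MP} and Pohl \cite{Pinf} obtained determinant formulas
for Hecke triangle groups $\Gamma_\lambda$. In \cite{P}, Pohl added an arbitrary
finite-dimensional unitary representation $\chi$. Her main result
\cite[Theorems 5.1, 5.3, 5.5, 5.6]{P} concerns three explicit families of
``fast'' transfer operators $\cL_s$, one for each of the cases $\lambda<2$,
$\lambda=2$ and $\lambda>2$. These operators are nuclear of order $0$, they
continue meromorphically to $\C$ with simple poles in $\frac12(1-\N_0)$, and
\[
 Z(s,\chi)=\det(1-\cL_s).
\]
The ranks of the residues of $\cL_s$ and the orders of the poles of $Z$ are at
most $4\sd(\chi)$, $6\sd(\chi)$ and $2\sd(\chi)$, respectively, where
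$\sd(\chi)$ is the degree of singularity.

The proof in \cite{P} is written out for $\lambda<2$. It takes the coding of
closed geodesics and the domains of the operators from \cite{Psym,MP}, and a
trace formula from \cite{Rue}. For the continuation it diagonalizes $\chi$ at the
cusp, splits off Taylor polynomials of arbitrary degree, estimates the
remainders, and continues the Lerch zeta function by a contour integral. Fedosova
and Pohl \cite{FP} extended this method to non-unitary twists, and Pohl and
Wabnitz \cite{PW} supplied codings for many more groups. For infinite area, Doll
and Pohl \cite{DP} determined the divisor of $Z$ by scattering theory. The work
closest to ours is that of Soares \cite{So}. For $\lambda>2$ and a different
operator, he proved the determinant formula combinatorially, in the spirit of
Lewis and Zagier \cite{LZ}.

Here we prove Pohl's result for all three of her families, with the bounds
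$2\sd(\chi)$, $4\sd(\chi)$ and $2\sd(\chi)$ (Theorems~\ref{operator} and
\ref{zeta}). The main simplification is that the sum $P_s$ over the powers of a
parabolic element continues itself. It satisfies
\begin{equation}\label{rec}
 P_s=A_s+P_{s+\frac12}M_s,
\end{equation}
where $M_s$ is entire and $A_s$ is an elementary operator of finite rank with a
single pole. This identity replaces all four steps of the continuation argument
just described. Further, we read off the coding from the normal form in a free
product, we write down the domains, and we compute each trace as a geometric
series. We quote only the standard facts listed in Section~\ref{prelim}, and no
result of \cite{MP,Psym,Pinf,P}.

Several ideas are borrowed. Identity \eqref{rec} is an operator version of the
telescoping behind Landau's continuation of the Riemann zeta function
\cite[\S2.14]{Ti}, that is, of the first step of Euler--Maclaurin summation.
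Gaining convergence from functions that vanish at the cusp is Mayer's device.
Parabolic sums are studied as solutions of difference equations in \cite{BM}, and
they are evaluated numerically by Euler--Maclaurin summation in \cite{KWW}. Words
in the generators are used to list conjugacy classes of Hecke triangle groups in
\cite{HR,BP,So}. Factoring through a restriction map and expanding the
determinant over closed paths go back to \cite{Rue}, and linearizing a
composition operator at its fixed point is classical.

Section~\ref{graphs} sets up a common notation for the three families,
Section~\ref{systems} checks two elementary properties of each, and
Section~\ref{main} proves the theorems for all of them at once.

\section{Preliminaries}\label{prelim}

\subsection{Hecke triangle groups}
We let $\PGL_2(\R)$ act on $P^1(\C)$ by fractional linear transformations. Let
$\lambda\geq2$, or $\lambda=2\cos\frac\pi q$ with an integer $q\geq3$. The Hecke
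triangle group $\Gamma=\Gamma_\lambda\leq\PSL_2(\R)$ is generated by
$S\colon z\mapsto-1/z$ and $T\colon z\mapsto z+\lambda$. By Poincar\'e's polygon
theorem \cite[\S9.8]{Be} it is a free product:
\[
 \Gamma=\langle S\rangle*\langle TS\rangle\quad(\lambda<2),\qquad
 \Gamma=\langle S\rangle*\langle T\rangle\quad(\lambda\geq2).
\]
Here $S$ has order $2$, and $TS$ has order $q$ if $\lambda<2$. The factors
contain no hyperbolic elements.

A \emph{cyclic word} is a nonempty word up to rotation. The conjugacy theorem for
a free product $H_1*H_2$ \cite[Theorem 4.2]{MKS} says that each conjugacy class
which meets neither factor is represented by exactly one cyclic word in the
syllables $h_1h_2$, where $h_i\in H_i\setminus\{1\}$.

\subsection{Representations and Selberg zeta functions}
Fix a unitary representation $\chi$ of $\Gamma$ on a finite-dimensional space
$V$. Let $\sd(\chi)$ be the maximum of $\dim\ker(1-\chi(p))$ over all parabolic
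$p\in\Gamma$. A hyperbolic element $g$ is conjugate in $\PSL_2(\R)$ to
$z\mapsto N(g)z$ for a unique $N(g)>1$. It is \emph{primitive} if it is not a
proper power in $\Gamma$. With $[g]$ running over the primitive hyperbolic
conjugacy classes,
\[
 Z(s,\chi)=\prod_{[g]}\prod_{k\geq0}\det\big(1-\chi(g)N(g)^{-s-k}\big),
 \qquad\Rea s>\delta.
\]
Here $\delta$ is the Hausdorff dimension of the limit set, so $\delta=1$ for
$\lambda\leq2$. As in \cite{P}, we take for granted the classical convergence
on which this definition rests (see, e.g., \cite[\S2.1]{So}):
\begin{equation}\label{conv}
 \sum_{[g]}N(g)^{-\Rea s}<\infty\qquad\text{for }\Rea s>\delta.
\end{equation}

\subsection{Fredholm determinants}\label{fredholm}
An operator between Banach spaces is \emph{nuclear} if it can be written as
$A=\sum_k\mu_k\ell_k(\cdot)e_k$ with $\|\ell_k\|,\|e_k\|\leq1$ and
$\sum|\mu_k|<\infty$. The infimum of these sums is its nuclear norm. It has
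\emph{order $0$} if one can achieve $\sum|\mu_k|^\varepsilon<\infty$ for all
$\varepsilon>0$.

Our spaces are finite sums of disk algebras and so have the approximation
property. On such a space the following holds \cite{Gr}. The trace
$\Tr A=\sum\mu_k\ell_k(e_k)$ is well defined and continuous in the nuclear norm.
The function $A\mapsto\det(1-A)$ extends from the dense subspace of finite rank
operators to an entire function on the Banach space of nuclear operators, and
\begin{equation}\label{logdet}
 \det(1-tA)=\exp\Big(-\sum_{n\geq1}\frac{t^n}{n}\Tr A^n\Big)
 \qquad\text{for small }|t|.
\end{equation}
If $R$ has rank $r$, then $\det(1-A-tR)$ is a polynomial in $t$ of degree at most
$r$. Indeed, this is linear algebra if $A$ has finite rank, and the general case
follows by continuity.

\section{Labeled graphs and transfer operators}\label{graphs}

\subsection{Disks and charts}
By a \emph{disk} we mean an open round disk $D\subseteq P^1(\C)$ which meets
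$P^1(\R)$ and whose closure does not contain $P^1(\R)$. For real $a\neq b$, let
$D(a,b)$ be the disk which is symmetric about the real axis and meets $P^1(\R)$
in the arc running upwards from $a$ to $b$, through $\infty$ if $a>b$.
Inclusions between symmetric disks can be checked on these arcs.

For a bounded disk $D$, let $B(D)$ be the space of continuous maps
$\overline D\to V$ that are holomorphic on $D$, with the supremum norm. Let
$h=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]\in\PGL_2(\R)$ map a
bounded disk $D'$ into $D$. Normalize it so that $|ad-bc|=1$ and $cz+d>0$ on
$\overline{D'}\cap\R$. Then, with the principal branch,
\[
 \tau_s(h^{-1})f(z)=(cz+d)^{-2s}f(h.z)
\]
defines an entire family of operators $B(D)\to B(D')$. At real points the factor
is $|h'(z)|^s$, so the chain rule and the identity theorem give
$\tau_s(g)\tau_s(h)=\tau_s(gh)$. For $g\in\Gamma$ we put\footnote{This is the
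convention of \cite[\S6]{P}. The weight is printed as $\chi(g^{-1})$ in
\cite[\S3.2]{P}, but with that weight $\alpha_s$ is in general not
multiplicative.}
\[
 \alpha_s(g)=\chi(g)\tau_s(g),\qquad\text{so that}\qquad
 \alpha_s(g)\alpha_s(h)=\alpha_s(gh).
\]

A \emph{chart} for an arbitrary disk $D$ is an element $\sigma\in\PGL_2(\R)$ for
which $\sigma.D$ is bounded. Given charts $\sigma,\sigma'$ for $D,D'$, we read
$B(D)$ as $B(\sigma.D)$ and $\alpha_s(g)$ as
$\chi(g)\tau_s(\sigma'g\sigma^{-1})$. Two charts $\sigma,\tilde\sigma$ of a disk
are related by the isomorphisms $\tau_s(\tilde\sigma\sigma^{-1})$, which are
entire in $s$ together with their inverses. Hence nuclearity, traces, orders of
poles and ranks of residues at simple poles do not depend on the charts.

\subsection{Systems}
A \emph{system} is a square matrix $G=(G_{ij})$ of subsets of $\Gamma$ whose
columns are of two kinds. Either all entries of the column are finite, or there
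is a parabolic $p$ such that all its nonempty entries equal
$p^\N=\{p,p^2,\dots\}$. In the second case we call the column \emph{parabolic}.
The transfer operator of $G$ is
\[
 \cL_s=\Big(\sum_{g\in G_{ij}}\alpha_s(g)\Big)_{i,j}
 \qquad\text{on}\qquad\cB=\bigoplus_jB(D_j).
\]
The disks $D_j$ are required to be \emph{admissible} (compare \cite{FP}):
\begin{enumerate}[(a)]
\item $g^{-1}.\overline{D_i}\subseteq D_j$ for all $g\in G_{ij}$;
\item if $G_{ij}=p^\N$, then the fixed point of $p$ lies in
$D_j\setminus\overline{D_i}$.
\end{enumerate}

The graph of $G$ has one edge $i\to j$ with label $g$ for each $g\in G_{ij}$. A
\emph{cycle} $c$ is a closed path up to rotation, and $|c|\geq1$ is its number of
edges. The product $g_c$ of its labels, taken from left to right, is well defined
up to conjugacy.

\section{The fast systems}\label{systems}

We now list the systems whose transfer operators are those of \cite[\S5]{P}.
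Along the way we prove the following.

\begin{prop}\label{coding}
Each of the three systems below has admissible disks. In each of them, every
hyperbolic conjugacy class of $\Gamma$ equals $[g_c]$ for exactly one cycle $c$.
\end{prop}

\subsection{Hecke triangle groups with parameter $\lambda<2$}
Let $g_k=S(TS)^{-k}$ and $F=\{g_2,\dots,g_{q-2}\}$, which is empty for $q=3$. The
elements $g_1=T^{-1}$ and $g_{q-1}=STS$ are parabolic. The system is
\[
 G=\begin{pmatrix}
 \emptyset&F&g_{q-1}^\N\\ g_1^\N&F&g_{q-1}^\N\\ g_1^\N&F&\emptyset
 \end{pmatrix}.
\]
In \cite[\S5.1]{P} its operator is written in the chart $z\mapsto(z-1)/(z+1)$,
on disks whose listed properties include (a) and (b). Our theorems hold for every
admissible choice.

\emph{Disks.} Take $D_1=D(\frac13,-2)$, $D_2=D(\frac1b,b)$ and
$D_3=D(-\frac12,3)$ with $b$ large. Since $\lambda\geq1$, the map
$g_1^{-n}\colon z\mapsto z+n\lambda$ sends the closed arcs of $D_2$ and $D_3$
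into $[\frac12,\infty)$. Its fixed point $\infty$ lies in $D_1$ and in neither of
these arcs. This settles the first column, and the symmetry $z\mapsto1/z$ settles
the third. For the second column, put $\xi_k=\sin\frac{k\pi}q/\sin\frac\pi q$.
Then $\xi_{k-1}+\xi_{k+1}=\lambda\xi_k$, and induction gives
\[
 g_k^{-1}.z=\frac{\xi_kz+\xi_{k+1}}{\xi_{k-1}z+\xi_k}.
\]
As $\xi_0,\dots,\xi_q\geq0$, the same relation shows that neighbors among the
positive numbers $\xi_1,\dots,\xi_{q-1}$ have ratio at most $\lambda<2$. So for
$g_k\in F$ the zero and the pole of $g_k^{-1}$ lie in $(-2,-\frac12)$. Hence
$g_k^{-1}$ maps the complementary arc, which contains the arcs of all three
disks, to a compact subset of $(0,\infty)$. This set lies in $D_2$ if $b$ is
large.

\emph{Cycles.} By the conjugacy theorem, each hyperbolic class is represented by
exactly one cyclic word in $g_1,\dots,g_{q-1}$, and this word is not a power of
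$g_1$ or of $g_{q-1}$. In the graph, a label determines the end of its edge, and
the only rule is that two powers of $g_1$, or two powers of $g_{q-1}$, may not be
adjacent. So the word is spelled by exactly one cycle, obtained by merging each
maximal run of $g_1$ or of $g_{q-1}$ into one label.

\subsection{Non-cofinite Hecke triangle groups}
For $\lambda\geq2$ put
\[
 x=T^{-1},\qquad X=T^{-1}S,\qquad y=T,\qquad Y=TS.
\]
The syllables $T^{-n}S$ and $T^nS$, $n\geq1$, are spelled $x^{n-1}X$ and
$y^{n-1}Y$. Call a cyclic word in the four letters \emph{normal} if it is a
concatenation of such syllables. By the conjugacy theorem, each hyperbolic class
is represented by exactly one normal word. For $\lambda>2$ the system is
\[
 G=\begin{pmatrix}
 X&x^\N&\emptyset&X\\ X&\emptyset&\emptyset&X\\
 Y&\emptyset&\emptyset&Y\\ Y&\emptyset&y^\N&Y
 \end{pmatrix},
\]
where we omit the braces around singletons. Conjugation by $z\mapsto-z$ exchanges
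$x,X$ with $y,Y$. Here and for $\lambda=2$ it amounts to reversing the order of
the vertices, so only the upper half of the matrix has to be checked.

\emph{Disks.} Let $a=(5\lambda-4)/6$, so that $1<a<\lambda-1$. Take
$D_1=D_4=D(-1,1)$ and $D_2=-D_3=D(a,-2\lambda)$.\footnote{In \cite[\S5.3]{P} the
second endpoint is printed as $-\lambda/2$. That disk contains the pole
$-\lambda$ of $X^{-1}$, so the endpoint has to be moved.} On the closed arcs of
$D_1$ and $D_2$ we have $|z+\lambda|>1$, so
$X^{-1}\colon z\mapsto-1/(z+\lambda)$ maps them into $D_1$. Also
$x^{-n}.[-1,1]\subseteq[\lambda-1,\infty)\subseteq D_2$ and
$\infty\in D_2\setminus\overline{D_1}$.

\emph{Cycles.} Cut a cycle at its visits to $\{1,4\}$. The pieces starting at $1$
spell the syllables $x^{n-1}X$, and those starting at $4$ spell the syllables
$y^{n-1}Y$. Each syllable is spelled once for each choice of the end in
$\{1,4\}$, and in a cycle this choice is dictated by the next syllable. So cycles
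correspond bijectively to normal words.

\subsection{The Theta group}
For $\lambda=2$ the elements $X$ and $Y$ are parabolic, with fixed points $-1$
and $1$. The system is
\[
 G=\begin{pmatrix}
 \emptyset&\emptyset&x^\N&\emptyset&X&\emptyset\\
 X^\N&\emptyset&x^\N&\emptyset&X&\emptyset\\
 X^\N&\emptyset&\emptyset&\emptyset&X&\emptyset\\
 \emptyset&Y&\emptyset&\emptyset&\emptyset&Y^\N\\
 \emptyset&Y&\emptyset&y^\N&\emptyset&Y^\N\\
 \emptyset&Y&\emptyset&y^\N&\emptyset&\emptyset
 \end{pmatrix}.
\]

\emph{Disks.} As in \cite[\S5.2]{P}, take $D_1=D(-\frac32,\frac12)$,
$D_2=D(-\frac12,\frac52)$, $D_3=D(0,-10)$ and $D_{7-j}=-D_j$. The maps $x^{-n}$
send the closed arcs of $D_1,D_2$ into $[\frac12,\infty)\subseteq D_3$. The
closed arc from $-\frac32$ through $\infty$ to $-10$ contains the arcs of
$D_1,D_2,D_3$, and $X^{-1}$ maps it onto $[-2,\frac18]\subseteq D_5$. Its subarc
from $-1$ to $-10$ contains the arcs of $D_2,D_3$. It is mapped onto
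$[-1,\frac18]$, which lies both in this subarc and in $D_1$. So all $X^{-n}$ map
it into $D_1$. This proves (a), and (b) is clear.

\emph{Cycles.} Among the edges inside $\{1,2,3\}$, a power of $x$ leads to $3$
from each other vertex, and a power of $X$ leads to $1$ from each other vertex.
By merging maximal runs we see that each word in $x,X$, including the empty one,
is spelled by exactly one path inside $\{1,2,3\}$ that starts at $2$. One can
enter $\{1,2,3\}$ only at $2$, and each of its vertices has exactly one exit,
labeled $X$. Thus the passages through $\{1,2,3\}$ spell, once each, the words in
$x,X$ that end in $X$. Likewise, the passages through $\{4,5,6\}$ spell the words
in $y,Y$ that end in $Y$. Hence the cycles that meet both halves correspond
bijectively to the normal words that contain both $X$ and $Y$.

The remaining cycles alternate between $1$ and $3$, or between $4$ and $6$. They
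spell, once each, the cyclic words whose set of letters is $\{x,X\}$ or
$\{y,Y\}$. The only normal words left over are $X^n$ and $Y^n$, and these are
parabolic. This completes the proof of Proposition~\ref{coding}.\qed

\section{The transfer operators and the Selberg zeta functions}\label{main}

Let $G$ be one of the three systems, with any admissible disks. Let $\kappa$ be
the number of its parabolic columns, so $\kappa=2$ for $\lambda\neq2$ and
$\kappa=4$ for $\lambda=2$. In suitable charts the tail of every parabolic column
is the series of the following lemma.

\begin{lemma}\label{telescope}
Let $U$ be a unitary operator on $V$, let $\Delta=\{|w|<r\}$ with $0<r<1$, and
let $\Omega$ be a bounded disk on whose closure $\Rea z>1/r$. For
$\Rea s>\frac12$ the series
\[
 P_sf(z)=\sum_{n\geq0}U^n(z+n)^{-2s}f\Big(\frac1{z+n}\Big)
\]
of operators $B(\Delta)\to B(\Omega)$ converges absolutely and locally uniformly
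in $s$. The family $P_s$ continues meromorphically to $\C$. Its poles are simple
and lie in $\frac12(1-\N_0)$, and its residues have rank at most
$\dim\ker(1-U)$.
\end{lemma}

\begin{proof}
The $n$-th term has norm $O(n^{-2\Rea s})$, locally uniformly in $s$, which gives
the convergence. Let $\Pi$ be the orthogonal projection onto $\ker(1-U)$. Since
$U$ is unitary, there is an operator $W$ on $V$ with $\Pi+(1-U)W=1$. Put
\[
 A_sf(z)=\Big(\frac{z^{1-2s}}{2s-1}\,\Pi+z^{-2s}W\Big)f(0).
\]
Because $U\Pi=\Pi$, we have $A_sf(z)-UA_sf(z+1)=z^{-2s}E_s(1/z)f(0)$ for
$\Rea z>1/r$, where
\[
 E_s(w)=\Big(\int_0^1(1+tw)^{-2s}\,dt\Big)\Pi+\big(1-(1+w)^{-2s}U\big)W.
\]
This function is holomorphic for $s\in\C$ and $|w|<1$, and $E_s(0)=1$. Therefore
\[
 M_sf(w)=\frac{f(w)-E_s(w)f(0)}{w}
\]
defines an entire family of bounded operators on $B(\Delta)$, and
\[
 z^{-2s}f(1/z)=A_sf(z)-UA_sf(z+1)+z^{-2s-1}M_sf(1/z).
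\]
Replace $z$ by $z+n$, apply $U^n$ and sum over $n\geq0$. For $\Rea s>\frac12$ we
have $A_sf(z+n)\to0$, so the sum telescopes to
\[
 P_s=A_s+P_{s+\frac12}M_s.
\]

This identity continues $P_s$ to $\C$, one strip of width $\frac12$ at a time. At
$s=\frac12$ only $A_s$ can be singular, with a simple pole of residue
$f\mapsto\frac12\Pi f(0)$. At any other point $s_0$, both $A_s$ and $M_s$ are
holomorphic. By induction, $P_s$ then has at most a simple pole at $s_0$, and
\[
 \Res_{s_0}P=\big(\Res_{s_0+\frac12}P\big)M_{s_0}.
\]
So all poles lie in $\frac12(1-\N_0)$, and no residue has larger rank than $\Pi$.
\end{proof}

\begin{thm}\label{operator}
\begin{enumerate}[{\rm(i)}]
\item For $\Rea s>\frac12$, the series defining $\cL_s$ converge absolutely in
the nuclear norm, and $\cL_s$ is a nuclear operator of order $0$ on $\cB$.
\item The family $\cL_s$ continues to $\C$, meromorphically in the nuclear norm
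and with values that are nuclear of order $0$. Its poles are simple and lie in
$\frac12(1-\N_0)$, and its residues have rank at most $\kappa\sd(\chi)$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix charts. If $G_{ij}=p^\N$, then by (b) the sets $p^{-n}.\overline{D_i}$ shrink
to a point of $D_j$. Hence there are slightly smaller concentric disks
$D_j^-\subset D_j$ which still contain all the sets in (a) and the fixed points
in (b). Thus $\cL_s=\cK_s\iota$, where
$\iota\colon\cB\to\cB^-=\bigoplus_jB(D_j^-)$ is the restriction and
$\cK_s\colon\cB^-\to\cB$ is given by the same matrix as $\cL_s$. By Cauchy's
estimates, Taylor expansion writes $\iota$ as a series of rank one operators
whose norms decay geometrically. So $\iota$ is nuclear of order $0$. It therefore
suffices to prove the claims on convergence and continuation for $\cK_s$ in the
operator norm.

Each term $\alpha_s(g)$ is entire, so only the tails of the $\kappa$ parabolic
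columns matter. Let column $j$ have the entry $p^\N$ in the rows $i\in I$. Choose
$\sigma\in\PGL_2(\R)$ such that $\sigma p^{-1}\sigma^{-1}$ is $z\mapsto z+1$.
After composing $\sigma$ with a real translation we may assume that
$0\notin\sigma.\overline{D_j}$. By (b), $\sigma$ is a chart for each $D_i$,
$i\in I$, and $z\mapsto1/(\sigma.z)$ is a chart in which $D_j^-$ contains a disk
$\Delta=\{|w|<r\}$ with $r<1$. Choose $m\in\N$ so large that the disks
$\sigma.D_i+m$, $i\in I$, lie in one disk $\Omega$ as in Lemma~\ref{telescope}.
In these charts, and with $U=\chi(p)$, we have in every row $i\in I$
\[
 \sum_{n\geq m}\alpha_s(p^n)f(z)
 =\sum_{n\geq m}U^n(z+n)^{-2s}f\Big(\frac1{z+n}\Big)
 =U^mP_s(f|_{\overline\Delta})(z+m).
\]
So the tail of the whole column is $P_s$, composed on both sides with bounded
operators that do not depend on $s$. Lemma~\ref{telescope} now gives all claims,
each parabolic column contributing at most $\sd(\chi)$ to the rank of a residue.
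\end{proof}

To identify the determinant we need the trace of a single term.

\begin{lemma}\label{trace}
Let $D$ be a disk, and let $g\in\Gamma$ satisfy $g^{-1}.\overline D\subseteq D$.
Then $g$ is hyperbolic, and on $B(D)$ we have
\[
 \Tr\alpha_s(g)=\sum_{k\geq0}N(g)^{-s-k}\tr\chi(g).
\]
\end{lemma}

\begin{proof}
The map $g^{-1}$ sends the arc $\overline D\cap P^1(\R)$ into its interior, and
so $g$ does the same with the closed complementary arc. Hence $g\neq1$ has a real
fixed point in $D$ and another outside $\overline D$, and is hyperbolic. Use a
chart that sends these points to $0$ and $\infty$. In it $D=\{|z-z_0|<r\}$ and
$g^{-1}.z=z/N$ with $N=N(g)$. If $f_k$ are the Taylor coefficients of $f$ at
$z_0$, then
\[
 \alpha_s(g)f(z)=\sum_{k\geq0}N^{-s}(z/N-z_0)^k\,\chi(g)f_k.
\]
The nuclear norms of the terms decay geometrically, since
$\|f_k\|\leq r^{-k}\|f\|$ and $|z/N-z_0|<r$ on $\overline D$. The $k$-th Taylor
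coefficient of $(z/N-z_0)^k$ is $N^{-k}$, so the $k$-th term has trace
$N^{-s-k}\tr\chi(g)$.
\end{proof}

\begin{thm}\label{zeta}
\begin{enumerate}[{\rm(i)}]
\item The identity $Z(s,\chi)=\det(1-\cL_s)$ holds for
$\Rea s>\max(\delta,\frac12)$.
\item Both sides continue meromorphically to $\C$. All poles lie in
$\frac12(1-\N_0)$ and have order at most $\kappa\sd(\chi)$.
\end{enumerate}
\end{thm}

\begin{proof}
By (a), Lemma~\ref{trace} applies to the product of the labels along any closed
path. With Proposition~\ref{coding}, this shows that $c\mapsto[g_c]$ is a
bijection from the cycles onto the hyperbolic classes. It commutes with taking
powers. So the primitive cycles, that is, those which are not proper powers,
correspond to the primitive classes.

By Theorem~\ref{operator}(i) we may multiply out $\cL_s^n$ and take the trace
term by term. This gives one term for each closed path with $n$ edges. Each
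closed path represents a power $c^m$ of a unique primitive cycle $c$, and exactly
$|c|$ closed paths represent $c^m$. Hence
\[
 \sum_{n\geq1}\frac{t^n}n\Tr\cL_s^n
 =\sum_{c\text{ primitive}}\ \sum_{k\geq0}\ \sum_{m\geq1}\frac1m
 \tr\Big[\big(t^{|c|}\chi(g_c)N(g_c)^{-s-k}\big)^m\Big].
\]
By \eqref{conv} and the unitarity of $\chi$, the right hand side converges
absolutely and uniformly for $|t|\leq1$. Thus \eqref{logdet} yields
\[
 \det(1-t\cL_s)=\prod_{c\text{ primitive}}\ \prod_{k\geq0}
 \det\big(1-t^{|c|}\chi(g_c)N(g_c)^{-s-k}\big),
\]
first for small $|t|$ and then, by the identity theorem and continuity, for
$|t|\leq1$. For $t=1$ this is (i).

The determinant is holomorphic wherever $\cL_s$ is. Near a pole $s_0$ write
$\cL_s=H_s+R/(s-s_0)$, where $H_s$ is holomorphic and $R$ has rank at most
$\kappa\sd(\chi)$. By Section~\ref{fredholm}, $\det(1-H_s-tR)$ is a polynomial in
$t$ of degree at most $\kappa\sd(\chi)$ whose coefficients are holomorphic in
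$s$. Setting $t=1/(s-s_0)$ proves (ii).
\end{proof}

\begin{cor}
If $\sd(\chi)=0$, then $\cL_s$ and $Z(s,\chi)$ are entire in $s$.
\end{cor}

\end{document}
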